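\documentclass[a4paper]{llncs}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{namedefn}[3]{%
\par\addvspace{0.4\baselineskip}\noindent\fbox{%
\begin{tabular}{p{12mm}p{100mm}}
\multicolumn{2}{l}{\textsc{#1}}\\
\textsl{Input:} & #2\\
\textsl{Task:} & #3
\end{tabular}}\par\addvspace{0.4\baselineskip}}{}

\title{A Short Proof that the Directed $k$-Chinese Postman Problem is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Directed $k$-Chinese Postman Problem ($k$-DCPP) asks for a cheapest way to cover the arcs of a weighted digraph by $k$ non-empty closed walks. Gutin, Jones, Sheng and Wahlstr\"om (2014) showed that it is fixed-parameter tractable in $k$, using the solution of Younger's conjecture and two parameterized algorithms for general digraphs. We give a short proof whose only outside tools are Menger's theorem and network flows. Its main step exchanges segments between two cycles of a cycle decomposition.

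The proof also shows that an Euler digraph has $k$ arc-disjoint cycles or a feedback arc set of size $O(k^3\log k)$. This improves the recent $O(k^4)$ bound of Galby, Sharma and van der Steenhoven.
\end{abstract}

\section{Introduction}

Let $G=(V,A)$ be a \emph{weighted digraph}, that is, a digraph with a non-negative integer weight $\omega(a)$ on every arc $a$. We call $G$ \emph{connected} if its underlying graph is. A cheapest closed walk through all arcs of $G$ can be found in polynomial time \cite{EJ}. Our subject is the version with $k$ walks, which need not be distinct.

\begin{namedefn}{Directed $k$-Chinese Postman Problem ($k$-DCPP)}
{A connected weighted digraph $G=(V,A)$ and a positive integer $k$.}
{Find $k$ non-empty closed directed walks that together traverse all arcs and have the least possible total weight.}
\end{namedefn}

Gutin, Muciaccia and Yeo \cite{GMY} showed that this problem is NP-hard and raised the question of its complexity with parameter $k$. Gutin, Jones, Sheng and Wahlstr\"om \cite{GJSW} proved that it is fixed-parameter tractable. We reprove their theorem, with an explicit running time.

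\begin{theorem}\label{thm:main}
The $k$-DCPP is fixed-parameter tractable. It can be solved in time $O^*(2^{O(k^4\log k)})$.
\end{theorem}

The second result of \cite{GJSW} concerns $k$-ADCP-{\sc Euler}, the problem of deciding whether an Euler digraph has $k$ arc-disjoint cycles. It follows at once.

\begin{theorem}\label{thm:euler}
The $k$-ADCP-{\sc Euler} is fixed-parameter tractable.
\end{theorem}

The difficult step in \cite{GJSW} is to find, in an Euler digraph, either $k$ arc-disjoint cycles or a feedback arc set of size bounded in terms of $k$. It is carried out there by combining the theorem of Reed {\em et al.} \cite{RRST} on packing directed cycles, the approximation algorithm of Grohe and Gr\"uber \cite{GG}, and the feedback vertex set algorithm of Chen {\em et al.} \cite{CLLOR}. Recently, Galby, Sharma and van der Steenhoven \cite{GSS} proved that $O(k^4)$ arcs suffice in Euler digraphs, which is the closest earlier result to ours.\footnote{We know the result of \cite{GSS} but have not had access to its proof. We therefore cannot compare the two arguments in detail, and claim no priority for any step they may share.} Polynomial bounds for general digraphs are obtained in \cite{CILNS} through the Directed Grid Theorem. We use none of these results. Instead we derive the following from two short lemmas.

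\begin{theorem}\label{thm:fas}
Let $D$ be a balanced directed multigraph and let $k\ge2$. In time $O^*(2^{O(\log^2k)})$ we can find a cycle decomposition of $D$ and, if it has fewer than $k$ cycles, a feedback arc set of $D$ of size at most $4k^3\lceil 2\log k\rceil$.
\end{theorem}

The idea is to number the vertices along one cycle of a decomposition into $t$ cycles, and to look at the paths that run backward in this numbering. If more than $t^2$ of them are arc-disjoint, then exchanging segments of cycles gives a larger decomposition (Lemma~\ref{lem:swap}). If not, then few arcs meet all of them (Lemma~\ref{lem:cut}). Doing this for each of the $t$ cycles destroys every cycle of $D$.

Exchanging segments of closed trails is a classical operation in the theory of Euler tours, see Kotzig \cite{Kotzig}. Arc sets meeting all backward paths are a form of the skew separators of \cite{CLLOR}, and a logarithmic flow-cut gap for them appears in \cite{CKKV}. Splitting at a cut that halves the packing, as in Lemma~\ref{lem:cut}, is a familiar device for Erd\H{o}s--P\'osa bounds, see, e.g., \cite{FST}.

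From Theorem~\ref{thm:fas} onward we follow the plan of \cite{GJSW}: bound the number of times an arc is used, and run a dynamic program along a vertex ordering. An ordering $v_1,\dots,v_n$ has \emph{cutwidth} at most $p$ if, for every $i$, at most $p$ arcs have exactly one end in $\{v_1,\dots,v_i\}$. Lemmas~\ref{lem:cover} and~\ref{lem:mult} and the next theorem are condensed forms of Lemmas 5 and 6 and Theorem 3 of \cite{GJSW}, and we prove them in full.

\begin{theorem}\label{thm:dp}
Suppose that $G$ is given with a vertex ordering of cutwidth at most $p$, where $p\ge1$. Among the solutions of the $k$-DCPP that traverse each arc at most $k$ times in total, a cheapest one (if there is any) can be found in time $O^*(2^{O(kp)})$.
\end{theorem}

Section~\ref{sec:struct} contains the four lemmas and the proof of Theorem~\ref{thm:fas}. Theorem~\ref{thm:dp} is proved in Section~\ref{sec:dp}, and Theorems~\ref{thm:main} and~\ref{thm:euler} in Section~\ref{sec:main}. Section~\ref{sec:dis} lists some open questions.

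Digraphs and directed multigraphs have no loops. Walks, paths and cycles are directed, and paths and cycles repeat no vertex. For distinct vertices $u,v$ of a cycle $Z$, the subpath of $Z$ from $u$ to $v$ is $Z[u,v]$. Logarithms are binary, $[k]=\{1,\dots,k\}$, and $O^*$ hides polynomial factors. A \emph{feedback arc set} is a set of arcs meeting every cycle, and a \emph{cycle decomposition} is a partition of the arcs into cycles. A directed multigraph is \emph{balanced} if in-degree equals out-degree at every vertex, and \emph{Euler} if it is also connected. In a balanced multigraph, any family of arc-disjoint cycles extends greedily to a cycle decomposition, and every vertex set is entered and left by equally many arcs.

\section{Structural Results and Algorithms}\label{sec:struct}

Let $X=(c_1,\dots,c_m)$ be a sequence of distinct vertices. A path is \emph{$X$-backward} if it runs from $c_j$ to $c_i$ for some $i<j$. For a cycle $C=c_1\dots c_mc_1$ with a fixed first vertex, \emph{$C$-backward} means $(c_1,\dots,c_m)$-backward.

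\begin{lemma}\label{lem:swap}
Given a decomposition of a directed multigraph into $t$ cycles, one of these cycles $C$, and more than $t^2$ arc-disjoint $C$-backward paths, we can find a decomposition into more than $t$ cycles in polynomial time.
\end{lemma}

\begin{proof}
Let $Z,Z'$ be two cycles of the decomposition with common vertices $u\ne v$. To \emph{swap} them at $u,v$ is to replace them by the closed trails
\[
Z[u,v]\,Z'[v,u]\qquad\mbox{and}\qquad Z'[u,v]\,Z[v,u].
\]
If one of these trails repeats a vertex, it splits into at least two cycles and we are done. Otherwise we have a new decomposition into $t$ cycles.

Let $C=c_1\dots c_mc_1$. On a backward path, some two successive visits to $C$ have decreasing indices. So, by passing to subpaths, we may assume that the given paths have no internal vertex on $C$. A \emph{turn of type $(Z,Z')$} is a pair of consecutive arcs $e,f$ of a given path such that $e$ lies on $Z$ and $f$ lies on a different cycle $Z'$ of the decomposition. A turn occurs at an internal vertex, so neither $Z$ nor $Z'$ is $C$.

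Suppose that two turns have the same type $(Z,Z')$. They occur at distinct vertices $u,v$, and we swap $Z$ and $Z'$ there. This changes which arc follows which only at $u$ and $v$. Let $(e,f)$ be the turn at $u$, let $e'$ follow $e$ on $Z$, and let $f'$ precede $f$ on $Z'$. The swap replaces the successions $(e,e')$ and $(f',f)$ by $(e,f)$ and $(f',e')$. No given path uses $(e,e')$ or $(f',f)$, because one of them uses $(e,f)$ and they are arc-disjoint. The same holds at $v$. Thus both turns disappear, no turn is created, and $C$ is unchanged. Repeating this, we may assume that there is at most one turn of each type, and so at most $t(t-1)$ turns in all.

Now more than $t$ of the paths have no turn, so two of them lie on the same cycle $Z$. We have $Z\neq C$, since the only candidate on $C$ is the arc $c_mc_1$. Being arc-disjoint, the two paths start at distinct vertices $c_j$ and $c_h$, say with $j<h$. The first path is $Z[c_j,c_i]$ for some $i<j$. It avoids $c_h$, so $c_h$ is an internal vertex of $Z[c_i,c_j]$. As $i<j<h$, it is also an internal vertex of $C[c_j,c_i]$. Hence swapping $Z$ and $C$ at $c_i,c_j$ gives a trail that repeats $c_h$, and we are done.\qed
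\end{proof}

For the next lemma we need Menger's theorem in its algorithmic form \cite{BG}: given disjoint vertex sets $R,L$ and an integer $q$, one can find in polynomial time either $q$ arc-disjoint paths from $R$ to $L$ or fewer than $q$ arcs meeting all paths from $R$ to $L$.

\begin{lemma}\label{lem:cut}
Let $X=(c_1,\dots,c_m)$ be a sequence of distinct vertices of a directed multigraph $H$ and let $\ell\ge0$ be an integer. In time $O^*(2^{O(\ell^2)})$ we can find either $2^\ell$ arc-disjoint $X$-backward paths or a set of at most $\ell2^{\ell+1}$ arcs meeting all $X$-backward paths.
\end{lemma}

\begin{proof}
We use induction on $\ell$; the cases $\ell=0$ and $m\le1$ are trivial. For $0\le j\le m$, let $L_j=(c_1,\dots,c_j)$ and $R_j=(c_{j+1},\dots,c_m)$. Call $j$ \emph{left} if we have found at most $\ell2^\ell$ arcs meeting all $X$-backward paths that end in $L_j$. Call it \emph{right} if we have found at most $\ell2^\ell$ arcs meeting all those that start in $R_j$. The empty set makes $0$ left and $m$ right.

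Any other index $j$ can be tested as follows. Paths from $R_j$ to $L_j$ are $X$-backward, so by Menger's theorem we are done or obtain a set $F$ of fewer than $2^\ell$ arcs meeting all of them. In $H-F$, an $L_j$-backward path and an $R_j$-backward path have no common vertex, as otherwise $R_j$ would reach $L_j$. Apply the induction hypothesis for $\ell-1$ to each of $L_j$ and $R_j$ in $H-F$. If both calls return $2^{\ell-1}$ paths, we are done. Otherwise one call returns at most $(\ell-1)2^\ell$ arcs, and these together with $F$ make $j$ left or right.

By binary search we obtain an index $j$ such that $j-1$ is left and $j$ is right. Every $X$-backward path ends in $L_{j-1}$ or starts in $R_j$, so the union of the two arc sets is as required.

The recursion has depth $\ell$ and branches into at most $b=2\lceil\log m\rceil$ calls. The time bound follows from $b^\ell\le2^{\ell^2}2^{(\log b)^2}=O(2^{\ell^2}m)$.\qed
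\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:fas}.}
Let $\ell=\lceil2\log k\rceil$, so that $k^2\le2^\ell<2k^2$. Start with any cycle decomposition of $D$, and stop if it has at least $k$ cycles. Otherwise apply Lemma~\ref{lem:cut} in $D$ to the vertex sequence of each of its cycles. If some application returns $2^\ell\ge k^2$ paths, we enlarge the decomposition by Lemma~\ref{lem:swap} and start again. This happens at most $k$ times.

If no application returns paths, let $F$ be the union of the returned arc sets. Then $|F|\le k\ell2^{\ell+1}\le4k^3\ell$. Any cycle of $D$ shares an arc, and hence two vertices, with some cycle $C$ of the decomposition. It therefore contains a $C$-backward path, and so an arc of $F$.\qed

\medskip

We turn to the $k$-DCPP on a connected weighted digraph $G=(V,A)$. A \emph{circulation} is a function $y:A\to\mathbb{Z}$ with equal inflow and outflow at each vertex, and its weight is $\omega(y)=\sum_{a}\omega(a)y(a)$. A \emph{cover} is a circulation with $y\ge1$ on all arcs. For a cover $y$, let $G_y$ be the Euler multigraph with $y(a)$ copies of each arc $a$. We call $y$ a \emph{$k$-cover} if $G_y$ has $k$ arc-disjoint cycles. The copies of an arc lie on different cycles of any decomposition of $G_y$, so a cover with $y(a)\ge k$ for some $a$ is a $k$-cover.

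\begin{lemma}\label{lem:cover}
A function $y$ is a $k$-cover if and only if some $k$ non-empty closed walks cover $A$ and traverse each arc $a$ exactly $y(a)$ times in total. Given $G_y$ and $k$ arc-disjoint cycles in it, such walks can be found in polynomial time.
\end{lemma}

\begin{proof}
Such walks partition $G_y$ into $k$ closed trails, each containing a cycle. Conversely, extend $k$ arc-disjoint cycles to a decomposition of $G_y$. While more than $k$ closed trails remain, concatenate two that share a vertex; such a pair exists because $G_y$ is connected.\qed
\end{proof}

\begin{lemma}\label{lem:mult}
If a minimum weight cover $x$ satisfies $x\le k$, then some minimum weight $k$-cover $y$ satisfies $y\le k$.
\end{lemma}

\begin{proof}
There is a $k$-cover, namely $kx$. Among those of minimum weight, choose $y$ to minimise $\sum_e|y(e)-x(e)|$, and suppose that $y(a)>k$. Take $|y(e)-x(e)|$ copies of each arc $e$, reversed if $y(e)<x(e)$. The resulting multigraph is balanced, so it has a cycle through a copy of $a$. Let $g(e)$ be the sign of $y(e)-x(e)$ if this cycle uses a copy of $e$, and $0$ otherwise.

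Then $x+g$ and $y-g$ are circulations lying between $x$ and $y$ on every arc, so both are covers. The minimality of $x$ gives $\omega(g)\ge0$. Since $y(a)-g(a)\ge k$, the cover $y-g$ is a $k$-cover. It is no heavier than $y$ and is closer to $x$, a contradiction.\qed
\end{proof}

\section{Proof of Theorem \ref{thm:dp}}\label{sec:dp}

A \emph{label} is a vector $z$ of $k$ non-negative integers whose sum $|z|$ lies in $[k]$. There are at most $\binom{2k}{k}\le4^k$ labels. Call a labelling $f$ of $A$ \emph{valid} if each of its $k$ coordinates is a non-zero circulation. In that case $y(a)=|f(a)|$ defines a $k$-cover with $y\le k$, since each coordinate supplies a cycle of $G_y$. Conversely, every $k$-cover $y\le k$ arises in this way: split a decomposition of $G_y$ into $k$ non-empty groups of cycles. By Lemma~\ref{lem:cover}, it suffices to find a valid labelling minimising $\sum_a\omega(a)|f(a)|$.

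This is a shortest path problem. Let $v_1,\dots,v_n$ be the given ordering, and let $E_i$ be the set of arcs with exactly one end in $\{v_1,\dots,v_i\}$. Each arc lies in a non-empty run of consecutive sets $E_i$, and each arc at $v_i$ lies in exactly one of $E_{i-1}$ and $E_i$. Build a digraph with layers $0,\dots,n$, where layer $i$ consists of all pairs $(\phi,S)$ with $\phi$ a labelling of $E_i$ and $S\subseteq[k]$. Join $(\phi,S)$ in layer $i-1$ to $(\psi,S')$ in layer $i$ if
\begin{enumerate}
\item $\phi$ and $\psi$ agree on $E_{i-1}\cap E_i$;
\item the labels entering $v_i$ and the labels leaving $v_i$ have the same vector sum; and
\item $S'$ consists of $S$ and all coordinates in which some label of $\psi$ is non-zero.
\end{enumerate}
Give this connection the length $\sum_{a\in E_i\setminus E_{i-1}}\omega(a)|\psi(a)|$.

Consider the paths from $(\emptyset,\emptyset)$ in layer $0$ to $(\emptyset,[k])$ in layer $n$. By the first condition, such a path determines a labelling $f$ of $A$, and its length is $\sum_a\omega(a)|f(a)|$. By the other two conditions, $f$ is valid. Conversely, the restrictions of a valid labelling to the sets $E_i$ determine such a path. Each layer has at most $4^{kp}2^k$ nodes, so a shortest path can be found in time $O^*(2^{O(kp)})$.\qed

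\section{Proofs of Theorems \ref{thm:main} and \ref{thm:euler}}\label{sec:main}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
We may assume that $G$ is strongly connected and has an arc, since otherwise there is no solution. Some minimum weight cover $x$ satisfies $x\le|A|$, because at most $|A|$ cycles of a decomposition are needed to cover $A$. We find such an $x$ in polynomial time as a minimum cost circulation with bounds $1$ and $|A|$ \cite{BG}. If $k=1$, we are done by Lemma~\ref{lem:cover}. Otherwise apply Theorem~\ref{thm:fas} to $G_x$.

If we get at least $k$ cycles, then $x$ is a minimum weight $k$-cover, and Lemma~\ref{lem:cover} gives an optimal solution.

If not, then $G_x$ decomposes into fewer than $k$ cycles, so $x<k$, and we have a feedback arc set $F$ of $G_x$ of size $O(k^3\log k)$. Order the vertices so that all arcs of $G_x-F$ point forward. At most $|F|$ arcs of $G_x$ enter any initial segment, and equally many leave it. Since $G_x$ contains $G$, the ordering has cutwidth at most $2|F|$ in $G$. By Lemmas~\ref{lem:cover} and~\ref{lem:mult}, some optimal solution traverses each arc at most $k$ times. Theorem~\ref{thm:dp} finds one in time $O^*(2^{O(k^4\log k)})$.\qed

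\medskip

\noindent{\bf Proof of Theorem \ref{thm:euler}.}
Give each arc of the Euler digraph $(V,A)$ weight $1$. The only cover of weight $|A|$ is the constant $1$. So, by Lemma~\ref{lem:cover}, there are $k$ arc-disjoint cycles if and only if the optimum of the $k$-DCPP is $|A|$.\qed

\section{Discussions}\label{sec:dis}

The bound in Theorem~\ref{thm:fas} is a product of three factors: $k$ for the cycles of the decomposition, $k^2$ for the types of turns, and $\log k$ for the halving in Lemma~\ref{lem:cut}. We do not know whether any of them can be reduced. In particular, does Lemma~\ref{lem:swap} remain true with $O(t)$ paths in place of $t^2$? This would lower the bound to $O(k^2\log k)$. Our argument also leaves open the question from \cite{GJSW} of whether the $k$-DCPP has a polynomial kernel.

\end{document}
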